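# Relaxed Local Correctability from Lines

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short, elementary proof of the theorem of Kumar and Mon (STOC 2024) that there are explicit asymptotically good relaxed locally correctable codes with polylogarithmic query complexity. Their proof rests on good locally testable codes, and its simplification by Cohen and Yankovitz (CCC 2024) rests on explicit unbalanced expanders. Ours imports neither. The parity checks lie on lines in a vector space over a small finite field, and one variance computation shows that a random line detects errors. The resulting codes are binary and linear, have any constant rate below 1 and constant correcting radius, and are corrected with at most $\log^{13} n$ queries.

Choosing the outermost checks at random gives nonexplicit codes with the same query complexity that approach the Gilbert–Varshamov bound.

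## 1 Introduction

A locally correctable code (LCC) lets one recover any chosen bit of a codeword by reading a few bits of a corrupted copy. A locally decodable code (LDC) does the same for bits of the message [KT00]. Among asymptotically good codes, meaning those of constant rate and distance, the best known constructions of either kind make $2^{\tilde O(\sqrt{\log n})}$ queries at block length $n$ [KMRS17].

Much more is possible if the algorithm may answer $\bot$ when its input is corrupted. This gives *relaxed* LDCs (RLDCs) [BGH+06] and *relaxed* LCCs (RLCCs) [GRR20]. Kumar and Mon [KM24] constructed asymptotically good RLCCs with $O(\log^{69} n)$ queries, and Cohen and Yankovitz [CY24] reduced this to $(\log n)^{2+o(1)}$. Each proof is a short reduction to an object whose explicit construction is a substantial theorem. In this work we prove the Kumar–Mon theorem from first principles.

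**Theorem** (informal, see Corollary 4.1). *Fix $R\in(0,1)$. There is an explicit infinite family of binary linear RLCCs, and hence RLDCs, with rate $R$ and constant correcting radius, whose member of block length $n$ has query complexity at most $\log^{13} n$.*

At rate $1-\varepsilon$ the radius is $\Omega(\varepsilon^2/\log^2(2/\varepsilon))$, compared with $\Omega(\varepsilon^3)$ in [KM24, Corollary 4.1]. We also recover their nonexplicit codes approaching the Gilbert–Varshamov bound (Corollary 4.2). Our exponent is larger than that of [CY24]; the contribution is the proof. Its tools are Vandermonde matrices, Parseval's identity, Chebyshev's inequality, and the greedy construction of a linear code.

### 1.1 Techniques

To trust the bit $w_i$ of a received word, the corrector examines a chain of nested intervals around $i$. If $w_i$ is wrong and the word as a whole has few errors, then some interval in the chain has an error density that is small but not tiny. It therefore suffices to give every interval sparse parity checks that detect such errors. This plan comes from [KM24, CY24]. The difficulty is to write down the checks explicitly, using only a small fraction of the redundancy at each scale.

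#### 1.1.1 Prior Constructions

Kumar and Mon require each interval to be a codeword of a locally testable code (LTC) of rate $1-O(1/\log n)$. They take these from the work of Dinur, Evra, Livne, Lubotzky, and Mozes [DEL+22] on left-right Cayley complexes. A final LTC of constant distance, on the whole word, makes the correcting radius constant.

Cohen and Yankovitz noticed that the test only has to work near the code, and that expander codes have such a test. Theirs is the simplest previous proof that we know. To be explicit it needs highly unbalanced bipartite graphs with near-lossless vertex expansion, of the kind built with the zig-zag product by Capalbo, Reingold, Vadhan, and Wigderson [CRVW02].

#### 1.1.2 Our Construction

Let $\mathbb F$ be a field of size $Q$, and index the bits of an interval by pairs $(x,\alpha)\in\mathbb F^j\times\mathbb F$. Two lines pass through $(x,\alpha)$. One varies $\alpha$. The other moves $x$ in the direction $(1,\alpha,\dots,\alpha^{j-1})$. We require the bits on every such line to form a codeword of a short *base code*.

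Suppose that a sparse error pattern passes almost all of these checks. Then it is concentrated on few lines of the first kind, so it projects to a small set $A\subseteq\mathbb F^j$. Any $j$ of our directions are linearly independent, and this forces almost every line of the second kind to meet $A$ sparsely. A line that carries a few errors is caught by the base code, a contradiction.

We use this code twice.

- *On the intervals*, the redundancy must be tiny but the distance may be tiny too. We take $Q\approx\log^4 n$ and a BCH base code.
- *On the whole word*, we need constant distance. We take a field of size about $\log n$, so that a good base code can be found greedily in time $\operatorname{poly}(n)$. The dimension $j$ is then about $\log n/\log\log n$. This is still much smaller than the field size, which is all that the analysis needs.

The second observation is what lets us do without constant-degree expanders.

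### 1.2 Related Work

**Prior constructions and lower bounds.** Table 1 lists constructions of asymptotically good RLCCs. Gur and Lachish [GL21] proved a query lower bound of $\tilde\Omega(\sqrt{\log n})$ in this regime. Goldberg, Gur, and Saraogi [GGS26] raised it to $\Omega(\log n/\log\log n)$ for general RLDCs.

| Technique | Query complexity | Due to |
|---|---|---|
| tensor products | $(\log n)^{O(\log\log n)}$ | [GRR20] |
| row-evasive partitions | $(\log n)^{O(\log\log\log n)}$ | [CY22] |
| nested LTCs | $O(\log^{69} n)$ | [KM24] |
| nested expander codes | $(\log n)^{2+o(1)}$ | [CY24] |
| nested codes on lines | $\log^{13} n$ | this work |

Table 1: Explicit asymptotically good RLCCs of block length $n$.

**Origins of the ingredients.** Nested blocks, the additive accounting of rate, and the use of one outer code to fix the radius are due to [KM24]. Testing only near the code is due to [CY24]. The non-recursive form of their soundness argument, which we follow, appears in the overview of Blocki and Zhang [BZ26].

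Our code on lines is a Tanner code [Tan81] on a Wenger graph [Wen91], and Lemma 3.2 is a variant of the usual distance argument for expander codes [SS96, Zém01]. Lemma 2.4 is the known eigenvalue bound for Wenger graphs [CLL14], proved by the counting argument behind the small-bias sets of [AGHP92]. The case $j=2$ with Reed–Solomon base codes is the local code of Dinur, Liu, and Zhang [DLZ23]. Corollary 4.2 uses random sparse checks in the manner of Gallager [Gal62]. Our contribution is to show that these elementary codes can replace every imported object in the construction. All statements that we use are proved below.

## 2 Preliminaries

### 2.1 General Notation

Logarithms are in base 2, and $[n]=\{1,\dots,n\}$. The *weight* of a binary word is the fraction of its bits equal to 1, and $\operatorname{dist}(w,c)$ is the weight of $w+c$. We write $w|_I$ for the restriction of $w$ to $I$, and $H$ for the binary entropy function. For $\delta\le 1/2$, at most $2^{H(\delta)n}$ words in $\mathbb F_2^n$ have weight at most $\delta$.

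### 2.2 Error-Correcting Codes

All of our codes are subspaces $C\subseteq\mathbb F_2^n$. The *rate* of $C$ is $\dim(C)/n$, its *redundancy* is one minus its rate, and its *distance* is the least weight of a nonzero codeword. The redundancy of an intersection of codes is at most the sum of their redundancies. A family is *explicit* if its parity-check matrices can be computed in time $\operatorname{poly}(n)$. Parameters of explicit constructions are taken to be rational.

We need two textbook base codes, the BCH code and the greedy code.

**Lemma 2.1.** *Let $Q\ge2$ be a power of 2 and let $\delta\in(0,1/2]$. A binary linear code of length $Q$ and distance at least $\delta$ can be constructed*

1. *with redundancy at most $\delta\log Q$, in time $\operatorname{poly}(Q)$;*
2. *with redundancy at most $H(\delta)$, in time $2^{O(Q)}$.*

*Proof.* (1) Index the bits by the field $\mathbb F$ of size $Q$, let $d=\lceil\delta Q\rceil$, and impose $\sum_{\beta\in\mathbb F}u_\beta\beta^t=0$ for $0\le t\le d-2$. Any $d-1$ columns of this system form an invertible Vandermonde matrix, so a nonzero solution has at least $d$ ones. Over $\mathbb F_2$ there are $(d-1)\log Q\le\delta Q\log Q$ equations.

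(2) Start with $B=\{0\}$. While some word is at distance at least $\delta$ from all of $B$, replace $B$ by the span of $B$ and that word. The distance stays at least $\delta$. At the end, the balls of radius $\delta$ around $B$ cover $\mathbb F_2^Q$, so $|B|\ge2^{(1-H(\delta))Q}$. $\square$

### 2.3 Relaxed Locally Correctable Codes

**Definition 2.2** (RLCC). A code $C\subseteq\mathbb F_2^n$ is an *RLCC with correcting radius $\delta$ and query complexity $t$* if some randomized algorithm $M$, making at most $t$ queries to a word $w$, satisfies the following for all $c\in C$ and $i\in[n]$.

1. (Completeness) If $w=c$, then $M^w(i)=c_i$ with probability 1.
2. (Soundness) If $\operatorname{dist}(w,c)\le\delta$, then $M^w(i)\in\{c_i,\bot\}$ with probability at least $2/3$.

*Remark* 2.3. Such a code has distance greater than $\delta$, since otherwise the two conditions conflict when $w$ is a second codeword close to $c$. Its subcodes are RLCCs with the same corrector, so the rate can be lowered at will. It is also an RLDC, because a linear code has an encoding in which each message bit is a bit of the codeword.

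### 2.4 Lines Along the Moment Curve

Let $\mathbb F$ be a field of characteristic 2 and size $Q$, and let $j\ge1$. For $\alpha\in\mathbb F$, put
$$v_\alpha:=(1,\alpha,\dots,\alpha^{j-1})\in\mathbb F^j.$$
By Vandermonde, any $j$ of these vectors span $\mathbb F^j$. It follows that lines in these directions estimate the density of every set.

**Lemma 2.4.** *Let $A\subseteq\mathbb F^j$ have density $\sigma$. Choose $x\in\mathbb F^j$ and $\alpha\in\mathbb F$ uniformly and independently, and let $Y$ be the fraction of the line $x+\mathbb Fv_\alpha$ that lies in $A$. Then $\mathbb E[(Y-\sigma)^2]\le j\sigma/Q$.*

*Proof.* Expand $1_A=\sum_\chi a_\chi\chi$ in the additive characters $\chi:\mathbb F^j\to\{\pm1\}$. Then $a_1=\sigma$, and $\sum_\chi a_\chi^2=\sigma$ by Parseval. The average of $\chi$ over $x+\mathbb Fv_\alpha$ is $\chi(x)$ if $\chi$ is trivial on $\mathbb Fv_\alpha$, and is 0 otherwise. Applying Parseval for each fixed $\alpha$ gives
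$$\mathbb E[(Y-\sigma)^2]=\sum_{\chi\ne1}a_\chi^2\cdot\Pr_\alpha[\chi\text{ is trivial on }\mathbb Fv_\alpha].$$
A character that is trivial on $j$ of the subgroups $\mathbb Fv_\alpha$ is trivial on their sum, which is $\mathbb F^j$. So each probability is less than $j/Q$. $\square$

## 3 Construction

### 3.1 Detecting Errors on Lines

Keep the notation of Section 2.4. Consider binary words whose $Q^{j+1}$ coordinates are the pairs $(x,\alpha)\in\mathbb F^j\times\mathbb F$. Call the sets
$$\{x\}\times\mathbb F\qquad\text{and}\qquad(x+\mathbb Fv_\alpha)\times\{\alpha\}$$
*vertical* and *horizontal* lines, respectively. The lines of each kind partition the coordinates into $Q^j$ sets of size $Q$. Fix an ordering of each line.

**Definition 3.1.** Let $B\subseteq\mathbb F_2^Q$ be a linear code. A word $w$ *violates* a line $\ell$ if $w|_\ell\notin B$. The code $W_j(B)$ consists of the words that violate no line. The *line test* reads one of the $2Q^j$ lines, chosen uniformly, and rejects if it is violated.

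Counting constraints, the redundancy of $W_j(B)$ is at most twice that of $B$. The line test always accepts codewords, and it notices small corruptions.

**Lemma 3.2.** *Let $B$ have distance at least $\delta\in(0,1/2]$, and suppose $Q\ge16j/\delta^3$. If $c\in W_j(B)$ and $\mu:=\operatorname{dist}(w,c)\le\delta^2/4$, then the line test rejects $w$ with probability at least $\mu/4$.*

*Proof.* The error $e:=w+c$ violates the same lines as $w$. Call a line $\ell$ *hit* if $e|_\ell\ne0$, and *heavy* if $e|_\ell$ has weight at least $\delta$. By the distance of $B$, every hit line is violated or heavy.

Suppose the test rejects with probability less than $\mu/4$. Then less than a $\mu/2$ fraction of the lines of each kind are violated.

Let $A$ be the set of $x$ whose vertical line is hit, and let $\sigma$ be its density. At most a $\mu/\delta$ fraction of the vertical lines are heavy, so
$$\sigma\le\frac\mu2+\frac\mu\delta\le\frac{2\mu}\delta\le\frac\delta2 .$$

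If the horizontal line $(x+\mathbb Fv_\alpha)\times\{\alpha\}$ is heavy, then at least a $\delta\ge\sigma+\delta/2$ fraction of $x+\mathbb Fv_\alpha$ lies in $A$. By Lemma 2.4 and Chebyshev's inequality, the fraction of horizontal lines that are heavy is at most
$$\frac{j\sigma/Q}{(\delta/2)^2}\le\frac{8j\mu}{Q\delta^3}\le\frac\mu2 .$$

Hence less than a $\mu$ fraction of the horizontal lines are hit. This is impossible, because these lines partition the coordinates equally and $e$ has weight $\mu$. $\square$

### 3.2 Testing at Every Scale

From now on, the block length is $n=2^k$, and
$$r:=\lfloor\log k\rfloor,\qquad q:=2^r,\qquad Q:=q^4 .$$
Thus $q\le k<2q$. Call $n$ *admissible* if $4r$ divides $k$, so that $n$ is a power of both $q$ and $Q$. There is an admissible $n$ for every $r\ge4$.

The next theorem reduces local correction to detecting errors of density at least $1/Q$ in the whole word.

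**Theorem 3.3.** *Let $\eta,\delta\in(0,1)$, and let $n$ be admissible with $r\ge512/\eta^3$. Let $T\subseteq\mathbb F_2^n$ be a linear code with a randomized test that*

- *makes at most $Q^3$ queries and always accepts codewords of $T$, and*
- *rejects $w$ with probability at least $2/3$ whenever $1/Q\le\operatorname{dist}(w,c)\le\delta$ for some $c\in T$.*

*Then $T$ has a linear subcode $C$, of rate at least that of $T$ minus $\eta$, which is an RLCC with correcting radius $\delta$ and query complexity at most $\log^{13}n$. If $T$ is explicit, so is $C$.*

*Proof.* **The code.** Write $n=Q^{m+1}$, so that $m+1=k/(4r)$. For $0\le j\le m$, partition $[n]$ into intervals of length $Q^{j+1}$, called *$j$-blocks*. Let $\delta_0:=\eta/(2k)$, and let $B$ be the code of length $Q$ and distance at least $\delta_0$ from Lemma 2.1(1). Identifying each $j$-block with $\mathbb F^j\times\mathbb F$, define
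$$C:=\{c\in T:\ c|_I\in W_j(B)\text{ for all }1\le j\le m\text{ and all }j\text{-blocks }I\}.$$
The added checks can be listed in time $\operatorname{poly}(n)$. Each $j$ adds at most $2\delta_0\log Q=8r\delta_0$ to the redundancy, for a total of at most $8rm\delta_0\le2k\delta_0=\eta$. Moreover,
$$\frac{16m}{\delta_0^3}\le\frac{32k^4}{r\eta^3}\le\frac{512\,q^4}{r\eta^3}\le Q .$$
So Lemma 3.2 applies to each $W_j(B)$. It covers every error density up to $1/Q$, since $1/Q\le\delta_0^3/16\le\delta_0^2/4$.

**The corrector.** Given $i$, let $I_j$ be the $j$-block containing $i$, so $I_0\subset\dots\subset I_m=[n]$.

1. Run the test for $T$ on $w$.
2. For each $1\le j\le m$, run the line test for $W_j(B)$ on $w|_{I_j}$, independently $5Q^2$ times.
3. Output $\bot$ if any test rejects, and $w_i$ otherwise.

The number of queries is at most $Q^3+5mQ^3+1\le kQ^3\le k^{13}$. On a codeword every test accepts, which gives completeness.

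**Soundness.** Let $c\in C$ and $\operatorname{dist}(w,c)\le\delta$. If $w_i=c_i$, then the output is always $c_i$ or $\bot$. If $\operatorname{dist}(w,c)\ge1/Q$, then step 1 rejects with probability at least $2/3$.

Otherwise, put $\mu_j:=\operatorname{dist}(w|_{I_j},c|_{I_j})$. We have $\mu_0\ge1/Q$ because $w_i\ne c_i$, and $\mu_m<1/Q$. Take the least $j$ with $\mu_j<1/Q$. Then $j\ge1$, and since $I_{j-1}$ is a $1/Q$ fraction of $I_j$,
$$\frac1{Q^2}\le\frac{\mu_{j-1}}Q\le\mu_j<\frac1Q .$$
By Lemma 3.2, each line test on $I_j$ rejects with probability at least $1/(4Q^2)$. All $5Q^2$ of them accept with probability at most $e^{-5/4}<1/3$. $\square$

## 4 Final Construction

It remains to supply the outer code $T$. For the main theorem we use Definition 3.1 once more, now over the field of size $q\le\log n$.

**Corollary 4.1** (Explicit RLCCs). *Fix $\varepsilon\in(0,1)$. For all sufficiently large admissible $n$, there is an explicit binary linear RLCC with block length $n$, rate at least $1-\varepsilon$, correcting radius $\Omega(\varepsilon^2/\log^2(2/\varepsilon))\ge\Omega(\varepsilon^3)$, and query complexity at most $\log^{13}n$.*

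*Proof.* Let $\gamma$ be the largest of $1/2,1/4,1/8,\dots$ with $H(\gamma)\le\varepsilon/4$. Then $\gamma=\Omega(\varepsilon/\log(2/\varepsilon))$. Lemma 2.1(2) constructs a code $B'$ of length $q$, distance at least $\gamma$, and redundancy at most $\varepsilon/4$, in time $2^{O(q)}\le\operatorname{poly}(n)$.

Let $j:=k/r-1$ and $T:=W_j(B')$, over the field of size $q$. This code is explicit, has length $q^{j+1}=n$, and has redundancy at most $\varepsilon/2$. Since $j<2q/r$, the hypothesis $q\ge16j/\gamma^3$ of Lemma 3.2 holds once $r\ge32/\gamma^3$.

Test $T$ by running its line test $5Q$ times, which takes $5Qq\le Q^3$ queries. By Lemma 3.2, a word whose distance from some codeword lies in $[1/Q,\gamma^2/4]$ passes with probability at most $(1-1/(4Q))^{5Q}<1/3$. Now apply Theorem 3.3 with $\eta=\varepsilon/2$ and $\delta=\gamma^2/4$. $\square$

With Remark 2.3, this proves the theorem stated in the introduction. A random outer code gives a better tradeoff between rate and radius.

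**Corollary 4.2** (Gilbert–Varshamov bound RLCCs). *Fix $R,\varepsilon\in(0,1)$ and $\delta\in(0,1/2)$ with $R+H(\delta)=1-\varepsilon$. For all sufficiently large admissible $n$, there is a binary linear RLCC with block length $n$, rate at least $R$, distance greater than $\delta$, correcting radius $\delta$, and query complexity at most $\log^{13}n$.*

*Proof.* Define $T$ by $s:=\lceil(H(\delta)+\varepsilon/4)n\rceil$ independent parity checks, each the sum of $kQ$ coordinates drawn uniformly with replacement. For large $n$, we have $s\le(H(\delta)+\varepsilon/2)n\le n$.

Fix a word $e$ of weight $\mu\in[1/Q,\delta]$. Each check takes any given value on $e$ with probability at most
$$\frac{1+(1-2\mu)^{kQ}}2\le\frac{1+1/n}2 .$$
So the vector of all $s$ check values equals any given vector with probability at most $3\cdot2^{-s}$. At most $2^{H(1/k)s}=2^{o(n)}$ such vectors have weight at most $1/k$, and there are at most $2^{H(\delta)n}$ choices of $e$. For large $n$,
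$$3\cdot2^{H(\delta)n+o(n)-s}<1 .$$
We can therefore fix the checks so that every such $e$ fails more than a $1/k$ fraction of them.

Test $T$ by evaluating $2k$ of its checks, chosen independently and uniformly. This takes $2k^2Q\le Q^3$ queries. A word whose distance from some codeword lies in $[1/Q,\delta]$ passes with probability at most $(1-1/k)^{2k}<1/3$. Theorem 3.3 with $\eta=\varepsilon/2$ gives an RLCC of radius $\delta$ and rate at least $1-H(\delta)-\varepsilon=R$. Its distance exceeds $\delta$ by Remark 2.3. $\square$
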